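# Every closed manifold of dimension at least three carries a gradient Ricci almost soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every closed manifold of dimension $n\ge3$, smooth gradient Ricci almost solitons are dense among all Riemannian metrics in $C^{0,\beta}$, for every $\beta<1$. The same holds for almost solitons that admit no gradient structure, so Perelman's theorem that compact solitons are gradient fails for almost solitons on every such manifold. In $C^1$, almost solitons are nowhere dense.

## 1. Introduction

Following Pigola, Rigoli, Rimoldi and Setti [14], a metric $g$ is a *Ricci almost soliton* if
$$\operatorname{Ric}+\tfrac12\mathcal L_Xg=\lambda g$$
for some vector field $X$ and some function $\lambda$. It is *gradient* if one can take $X=\nabla f$. Two questions go back to [14]. How flexible is this equation, and in particular where do solutions exist? When must an almost soliton be gradient, as compact Ricci solitons are by Perelman [13]?

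**Previous results.** The known constructions with nonconstant $\lambda$ use special geometry. They include warped products [14, 6, 4] and Maschler's conformal duals of gradient solitons [11]. On the second question, Barros, Batista and Ribeiro [2] proved that a nontrivial compact almost soliton with constant scalar curvature is a round sphere, and hence gradient. Freitas Filho [7] constructed noncompact examples with nongradient $X$. To my knowledge, no existence theorem on general closed manifolds was known, nor any compact example without a gradient structure.

**New results.** Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge3$.

**Theorem A.** *For every smooth metric $g$ on $M$ there are smooth gradient Ricci almost solitons $(g_j,f_j,\lambda_j)$, with $\lambda_j$ changing sign, such that $g_j\to g$ and $f_j\to0$ in $C^{0,\beta}$ for every $\beta<1$.*

**Theorem B.** *Every smooth metric on $M$ is a limit, in $C^{0,\beta}$ for every $\beta<1$, of smooth Ricci almost soliton metrics that admit no gradient almost soliton structure.*

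**Theorem C.** *Ricci almost soliton metrics are nowhere dense in the space of smooth metrics on $M$ with the $C^1$ topology.*

Thus the gradient almost soliton equation places no restriction on the topology or the smooth structure of $M$. By contrast, closed three-dimensional Ricci solitons have constant curvature [10]. One cannot require $\lambda_j>0$ in Theorem A, since this forces $\pi_1(M)$ to be finite [14].

**Method.** A conformal change turns the gradient equation into the Einstein equation with one scalar field $\varphi$. The Bianchi identity then forces $d\Delta\varphi\wedge d\varphi=0$. This constraint is the main difficulty, because it rules out a free superposition of oscillations.

We build $\varphi$ from a large number of small spikes, each solving its own semilinear equation. Some spikes sit at the nodes of a rigid framework. The others sit at saddle points between two nodes and act as bars with adjustable tension. A fixed point argument chooses the tensions so that all forces balance exactly and the averaged stress is the required Einstein tensor.

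The proof of Theorem B uses Nash's decomposition of a metric [12]. Producing an effective stress tensor from small-scale structure is familiar from Burnett's conjecture in relativity; see [9]. Force balancing for networks of spikes appears in [1].

## 2. The equation for the metric

Write $D_h\xi$ for the symmetrized covariant derivative of a one-form, and $G(h)=\operatorname{Ric}(h)-\frac12\operatorname{scal}(h)h$. Given $h$, a function $\varphi$ and a one-form $\xi$, put
$$u=\varphi/\sqrt{n-2},\qquad f=(n-2)u,\qquad \tilde g=e^{2u}h.$$
The conformal change formulas give
$$\operatorname{Ric}(\tilde g)+D_{\tilde g}(df+e^{2u}\xi)=\operatorname{Ric}(h)-d\varphi\otimes d\varphi+e^{2u}D_h\xi+\big(e^{2u}\langle du,\xi\rangle_h-\Delta_hu\big)h.\tag{1}$$
In particular, $(\tilde g,f)$ is a gradient almost soliton whenever $G(h)-d\varphi\otimes d\varphi$ is a function times $h$.

Metrics with no nonzero conformal Killing field are dense [3]. By a diagonal argument it suffices to prove Theorems A and B for such a metric $g$, which we now fix.

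Set $\alpha=1/4$ and write $h=g+k$. For a constant $\Lambda$ and a smooth one-form $\xi_0$, define
$$\mathcal E(k)=G(h)+\Lambda h+D_h(\xi_0+\operatorname{div}_gk)=\mathcal E(0)+Lk+Q(k),$$
where $L$ is the linearization at $0$.

The operator $L$ is elliptic with symmetric principal symbol. Indeed, for a unit covector $\nu$, split the symmetric tensors as $\operatorname{Sym}^2\nu^\perp\oplus(\nu\odot T^*M)$. The symbol of the linearized $G$ vanishes on the second summand. On the first it is a nonzero multiple of $k\mapsto k-(\operatorname{tr}k)g|_{\nu^\perp}$, which has eigenvalues $1$ and $2-n$. The symbol of $D\operatorname{div}$ vanishes on the first summand and is definite on the second.

Hence $L$ has index zero, and $L-K$ is invertible for some finite rank operator $K$ with smooth kernel. Its inverse $P$ is pseudodifferential of order $-2$. Put
$$H_k=\mathcal E(0)+Kk,\qquad \mathcal K=\{k:\|k\|_{C^{1,\alpha}}\le\eta,\ \|k\|_{C^{2,\alpha}}\le\delta^{-1/2}\}.$$
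We give $\mathcal K$ the $C^2$ topology, in which it is compact and convex. We also use the weak norm
$$|E|_w=\sup\Big\{\int_M\langle E,\psi\rangle:\|\psi\|_{C^1}\le1\Big\}.$$

**Lemma 1.** *Fix $\eta$ sufficiently small. Let $E$ range over tensors satisfying, uniformly as $\delta\to0$,*
$$\|E\|_{C^0}=O(1),\qquad\|E\|_{C^\alpha}=o(\delta^{-1/2}),\qquad|E|_w=o(1).\tag{2}$$
*For small $\delta$ and all $k\in\mathcal K$, the tensor $P(E-Q(k))$ lies in $\mathcal K$ and depends continuously on $(k,E)\in\mathcal K\times C^0$. If $k=P(E-Q(k))$, then $\mathcal E(k)=H_k+E$ and $\|k\|_{C^{1,\alpha}}=o(1)$.*

*Proof.* Since $\mathcal E$ is quasilinear, $Q(k)=\nabla(a(k)\nabla k)+b(k,\nabla k)$, where $a(0)=0$ and $b$ vanishes to second order. Therefore
$$\|PQ(k)\|_{C^{j,\alpha}}\le C\eta\|k\|_{C^{j,\alpha}},\qquad j=1,2.$$
Take $C\eta\le1/2$. Since $P:L^\infty\to C^{1,\alpha}$ is compact, (2) gives $\|PE\|_{C^{1,\alpha}}=o(1)$. Also $\|PE\|_{C^{2,\alpha}}=o(\delta^{-1/2})$. This proves all the bounds. The map is continuous into $C^1$, and therefore into the compact set $\mathcal K$. Applying $L-K$ gives the stated equation. ∎

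## 3. Proofs of Theorems B and C

**Proof of Theorem B.** Choose $\xi_0$ with $d\xi_0\neq0$, and then $\Lambda$ so that $\mathcal E(0)$ is positive definite. For small $\eta$, Nash's decomposition gives a finite sum
$$H_k=\sum_j a_j^2\,d\ell_j\otimes d\ell_j.$$
Here the $\ell_j$ are fixed smooth functions. Each $a_j$ is smooth, depends smoothly on the finite-dimensional parameter $Kk$, and is supported in a fixed compact set where $d\ell_j\ne0$. To obtain this, write $\mathcal E(0)$ locally as a positive combination of a basis of squares of linear coordinate forms, and use a partition of unity by squares.

After multiplying the $\ell_j$ by rapidly increasing constants and adjusting the $a_j$, we may assume that $d\ell_i\pm d\ell_j\neq0$ on the common supports for $i\ne j$. Set
$$\varphi=\sqrt2\,\delta\sum_ja_j\sin(\ell_j/\delta),\qquad\xi=\xi_0+\operatorname{div}_gk,$$
$$E=d\varphi\otimes d\varphi-H_k-(e^{2u}-1)D_h\xi.$$
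Integration by parts gives $|d\varphi\otimes d\varphi-H_k|_w=O(\delta)$. The last term of $E$ is $O(\delta^{1/2})$ in $C^0$, and $\|E\|_{C^\alpha}=O(\delta^{-1/4})$. So (2) holds. Lemma 1 and Schauder's fixed point theorem yield $k$ with
$$G(h)+\Lambda h+e^{2u}D_h\xi=d\varphi\otimes d\varphi.$$
This system is elliptic in $k$, so $k$ is smooth. By (1), $\tilde g$ is an almost soliton. As $\delta\to0$ we have $h\to g$ in $C^{1,\alpha}$, $u=O(\delta)$ and $du=O(1)$. Hence $\tilde g\to g$ in every $C^{0,\beta}$ with $\beta<1$.

Let $D^\circ$ be the trace-free part of $D$. The operator $D_g^\circ$ has injective symbol and trivial kernel, so
$$\|\zeta\|_{H^1}\le C\|D^\circ_g\zeta\|_{L^2},\qquad\|\zeta\|_{L^2}\le C\|D_g^\circ\zeta\|_{H^{-1}}.\tag{3}$$
Both estimates persist for metrics $C^1$-close to $g$. Thus $h$, and hence $\tilde g$, has no conformal Killing fields.

Two almost soliton fields for one metric differ by a conformal Killing field. If $\tilde g$ had a gradient structure, $e^{2u}\xi$ would therefore be exact. This is impossible for small $\delta$, since $e^{2u}\xi\to\xi_0$ uniformly. ∎

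**Proof of Theorem C.** The set $\mathcal U$ of metrics without conformal Killing fields is dense, and it is $C^1$-open by (3). It suffices to show that the almost solitons are closed in $\mathcal U$ and have empty interior.

Suppose $g_j\to g\in\mathcal U$ in $C^1$ and $\operatorname{Ric}^\circ(g_j)+D^\circ_{g_j}\zeta_j=0$. The trace-free Ricci tensors converge in $H^{-1}$, so $\zeta_j$ converges in $L^2$ by (3). The limit solves $\operatorname{Ric}^\circ(g)+D_g^\circ\zeta=0$ and is smooth by elliptic regularity. This proves closedness.

Now suppose that all metrics near some $h$ are almost solitons. Apply (1) with $e^{-u}=1+tw$, where $w$ is any smooth function and $t$ is small. The trace-free part of
$$(1+tw)^2\operatorname{Ric}(h)-(n-2)t^2\,dw\otimes dw$$
then lies in the range of $D_h^\circ$. Since $n\geq3$, there is a nonzero trace-free and divergence-free tensor $\sigma$ for $h$ [5]. Pairing with $\sigma$ and taking the coefficient of $t^2$ gives
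$$(n-2)\int\sigma(\nabla w,\nabla w)=\int w^2\langle\operatorname{Ric}(h),\sigma\rangle\qquad\text{for all }w.$$
Localized, rapidly oscillating functions $w$ force $\sigma=0$, a contradiction. ∎

The rest of the paper proves Theorem A. From now on $\Lambda=0$ and $\xi_0=0$.

## 4. A rigid framework of balls

We work in $(M,\hat g)$, where $\hat g=\delta^{-2}g$. Let $\mathcal C$ be a maximal $1$-separated set, and let $N=\#\mathcal C\asymp\delta^{-n}$.

A *truss* is a finite family of disjoint closed balls, called *nodes*, together with a set of pairs of nodes, called *bonds*. The *link* of a bond is the ball whose diameter is the part of the geodesic between the two centres that lies outside both nodes. A truss is *$\varepsilon$-admissible* if:

- all nodes and links have radii in $[\varepsilon,1/4]$;
- any two of these balls are at distance at least $\varepsilon$, except that a link is tangent to its own two nodes.

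A truss with node centres $p_a\in\mathbb R^n$ is *$C$-rigid* if, for all vectors $v_a$, some Euclidean Killing field $Z$ satisfies
$$\max_a|v_a-Z(p_a)|\le C\max_{\text{bonds }\{a,b\}}|(v_a-v_b)\cdot(p_a-p_b)|.$$
When the centres affinely span $\mathbb R^n$, rigidity is a maximal rank condition. It therefore persists under small perturbations, uniformly over compact families.

**Lemma 2.** *There are $\varepsilon,C>0$ such that, for all small $\delta$, there is an $\varepsilon$-admissible truss with a node centred at each point of $\mathcal C$ and with the following property. It is a union of subtrusses $\mathcal T_c$, $c\in\mathcal C$, no two of which share a bond. Each $\mathcal T_c$ lies in $B(c,13)$, contains the nodes centred in $\mathcal C\cap B(c,10)$, and is $C$-rigid in normal coordinates at $c$.*

*Proof.* **Step 1: rigid pieces of a lattice.** Consider the points $e_i+e_j$, $0\le i\le j\le n$, in the hyperplane $\sum x_i=2$ of $\mathbb R^{n+1}$, with bonds between nearest neighbours. This configuration $\triangle$ is rigid. To see this, suppose that $v$ stretches no bond to first order. Since $2e_i$, $e_i+e_j$, $2e_j$ are collinear, we may subtract a Killing field so that $v$ vanishes at all corners $2e_i$. Each triangular face is divided into four triangles and is rigid in its plane. So $v(e_i+e_j)$ is orthogonal to every $e_i-e_l$, and hence vanishes.

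Two translates of $\triangle$ that differ by a vector $e_i-e_j$ share $n+1$ affinely independent points. Thus the union of the translates along any finite connected graph in the lattice $A_n$ is rigid.

Scale the lattice to have minimal distance $s$, and use nodes of radius $0.49s$. The links then have radius $0.01s$. A bond midpoint is at distance at least $\sqrt3s/2$ from the other lattice points, and at least $s/2$ from the other midpoints. So these trusses are admissible.

**Step 2: a Euclidean extension.** Let $\Omega\subset\mathbb R^n$ be a finite union of closed balls with disjoint interiors and radii at most $1/4$. Mark some of the balls centred in $\bar B(0,10)$. We join the marked balls into a rigid truss whose new nodes and links avoid $\Omega$, apart from the required tangencies.

On each marked sphere choose $n$ points $y$ that lie on no other ball and have linearly independent normals. Join all these points by a connected finite union of arcs in $B(0,12)$. The arcs should arrive normally at each $y$ and otherwise avoid $\Omega$. This is possible because, for $n\ge3$, a sphere minus finitely many tangency points is connected, so a path can be diverted around each ball.

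For small $t$, the arcs meet each $B(y,3t)$ only in the normal segment. Delete the last length $t$ of each such segment. For $s\ll t$, Step 1 gives a rigid lattice truss within Hausdorff distance $O(s)$ of the remaining arcs.

For each $y$, let $o$ be the centre of its marked ball. Bond that ball to a new node whose centre $p$ is nearest to $o$ among those in $B(y,2t)$. The resulting link lies in $B(y,3t/2)$. It also lies in $\bar B(o,|p-o|-0.49s)$, and meets the boundary of that ball only at its tangency with the node at $p$. By minimality it misses all other new nodes. It also misses the lattice links, since the nearby ones have radius $0.01s$ and centres at distance at least $|p-o|-O(s^2)$ from $o$.

Each marked node is now attached to a rigid truss by $n$ bonds with independent directions. The resulting truss is therefore rigid.

**Step 3: uniformity.** Start with nodes of radius $1/4$ centred on $\mathcal C$. Suppose we have an $\varepsilon_0$-admissible truss containing these nodes, and let $c\in\mathcal C$. We claim that for small $\delta$ we can add $\mathcal T_c$, with admissibility and rigidity constants depending only on $\varepsilon_0$.

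If not, take a sequence of counterexamples with $\delta\to0$. In normal coordinates, the boundedly many balls meeting $B(c,20)$ subconverge to a Euclidean configuration $\Omega$. The extension from Step 2 is stable under small perturbations, which is a contradiction.

Finally, colour $\mathcal C$ with a bounded number of colours so that points of the same colour are at least $100$ apart. Apply the claim simultaneously at all points of one colour, and treat the colours in turn. ∎

Fix this truss. From now on the indices $a,b$ run over both nodes and links, unless stated otherwise, and we identify a bond $e$ with its link. Let $p_a$ and $R_a$ be the centre and radius of ball $a$. Its *core* is $O_a=B(p_a,\varepsilon/2)$.

## 5. A discrete Korn inequality

For $k\in\mathcal K$ put $\hat h=\delta^{-2}(g+k)$. In Sections 5–7, operators and integrals refer to $\hat h$, and all estimates are uniform in $k$.

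At each $c\in\mathcal C$, modify the $\hat g$-normal coordinates by the usual linear and quadratic substitution, so that $\hat h_{ij}(c)=\delta_{ij}$ and $\partial\hat h_{ij}(c)=0$. These charts depend continuously on $k$. On any ball of fixed radius,
$$\|\hat h_{ij}-\delta_{ij}\|_{C^{2,\alpha}}\le C\delta^{3/2}.\tag{4}$$
The transition maps are therefore Euclidean motions up to $O(\delta^{3/2})$ in $C^2$. The charts differ from the normal coordinates by $O(\eta)$. So, for small $\eta$, each $\mathcal T_c$ is uniformly rigid in its new chart.

Assign each ball $a$ to a subtruss $\mathcal T_{c(a)}$ containing it, and call the corresponding chart the chart of $a$. For a bond $e=\{a,b\}$ and a symmetric tensor $\theta$, put
$$s_e(\theta)=\int_{[p_a,p_b]}\theta(\nu,\nu).$$
The integral is along the straight segment in the chart of $e$, and $\nu$ is its unit direction.

A *test pair* $(v,\psi)$ consists of covectors $v_a\in T^*_{p_a}M$ at the nodes and a $C^1$ symmetric tensor $\psi$. Put $\|\psi\|=\sup(|\psi|+\delta^{-1}|\nabla\psi|)$, computed with $\hat g$.

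**Lemma 3.** *To each test pair one can assign a one-form $X$, linear in $(v,\psi)$ and continuous in $k$, with the following properties. Put*
$$\theta=DX+\psi,\qquad S=\sum_e|s_e(\theta)|.$$
*There are numbers $I_a\ge\kappa_a\ge0$ and one-forms $Y_a$ on $B(p_a,4)$ such that:*

*(i) $X(p_a)=v_a$ at every node. If $\psi=0$, then $|\nabla X|\le C\max|v_b|$ on $O_a$, where $b$ runs over nodes within a fixed distance.*

*(ii) $Y_a=0$ on $O_a$. On $B(p_a,4)$,*
$$|Y_a|+|\nabla Y_a|+|\theta|\le CI_a,\qquad|\theta-DY_a|\le C\kappa_a.$$

*(iii) $\sum_a\kappa_a\le C\delta^{1/2}(S+N\|\psi\|)$ and $\sum_aI_a\le C(S+\delta^{1/2}N\|\psi\|)$.*

*Proof.* In the chart at $c$, consider the affine one-forms whose Euclidean symmetrized derivative is $-\psi(c)$. Let $Z_c$ be the one that best fits $v$, by least squares, on the nodes of $\mathcal T_c$. For a link put $Z^a=Z_{c(a)}$. For a node, add a constant to $Z_{c(a)}$ to obtain $Z^a$ with $Z^a(p_a)=v_a$.

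Fix a partition of unity $\chi_a$ with uniformly bounded gradients, such that $\chi_a=1$ on $O_a$ and $\chi_a$ is supported in $B(p_a,2)$. Define
$$X=\sum_a\chi_aZ^a,\qquad Y_a=X-Z^a,$$
$$\kappa_a=\delta^{3/2}\sum_{b\text{ near }a}|v_b|+\delta\|\psi\|,\qquad I_a=\kappa_a+\sum_{e\text{ near }a}|s_e(\theta)|.$$
Here "near" means within a sufficiently large fixed distance. Property (i) is immediate. By (4), $\theta-DY_a=\psi+DZ^a=O(\kappa_a)$.

Let $c$ be within distance $50$ of $p_a$, and let $e=\{b,b'\}$ be a bond of $\mathcal T_c$. Integrating along $e$ and using (4) gives
$$s_e(\theta)=\big[(v_{b'}-Z_c(p_{b'}))-(v_b-Z_c(p_b))\big]\cdot\nu+O(\kappa_a).$$
Rigidity then gives $|v_b-Z_c(p_b)|\le CI_a$ at all nodes of $\mathcal T_c$.

If $d(c,c')\le3$, the two subtrusses share the nodes centred in $\mathcal C\cap B(c,7)$. These centres span affinely with uniform constants. Hence $Z_c-Z_{c'}=O(I_a)$ in $C^1$ on bounded sets. Following chains of such steps of bounded length, we get $Z^b-Z^a=O(I_a)$ in $C^1$ whenever the support of $\chi_b$ meets $B(p_a,4)$. Since $Y_a=\sum_b\chi_b(Z^b-Z^a)$, this proves (ii).

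Because $g$ has no Killing fields, $\operatorname{div}_gD_g$ is invertible, and its inverse maps $L^\infty$ to $C^1$. By duality, $\|X\|_{L^1(g)}\le C\|D_gX\|_{L^1(g)}$. This persists for $g+k$, since $D_{g+k}-D_g$ has order zero and size $O(\eta)$. After rescaling it reads $\|X\|_{L^1}\le C\delta^{-1}\|DX\|_{L^1}$.

As $X$ is affine on each core, $\sum|v_a|\le C\|X\|_{L^1}$. Therefore
$$\sum\kappa_a\le C\delta^{1/2}(\|\theta\|_{L^1}+N\|\psi\|),\qquad\|\theta\|_{L^1}\le C\sum I_a\le C\Big(S+\sum\kappa_a\Big).$$
For small $\delta$ these inequalities give (iii). ∎

## 6. The scalar field

We use a tension bound $C_1$, fixed in Section 8, and two large parameters $m$ and $A$. The constants are chosen in the order
$$\varepsilon,\quad\eta,\quad C_1,\quad m,\quad A,\quad\delta.$$
From now on, $o(1)$ denotes a quantity that tends to zero for fixed $m$ when first $\delta\to0$ and then $A\to\infty$, uniformly in all other parameters. Constants $C$ do not depend on $m,A,\delta$ unless indicated.

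### Positions and charges

Let $\Gamma(|x|)$ be the decaying fundamental solution of $-\Delta+m^2$ on $\mathbb R^n$. For $r$ in a compact subset of $(0,\infty)$ and large $m$,
$$(-1)^j\Gamma^{(j)}(r)\asymp m^{j+(n-3)/2}e^{-mr}.$$
The upper bound holds for all $r\ge\varepsilon/8$.

For a node, set $x_a=p_a$ and $q_a=e^{mR_a}$. For a bond $e=\{a,b\}$, work in its chart and redefine $R_e=\frac12(|x_a-x_b|-R_a-R_b)$. This changes $R_e$ by $O(\eta)$. Consider
$$U_e(x)=q_a\Gamma(|x-x_a|)+q_b\Gamma(|x-x_b|).$$
This function has a unique critical point $x_e^*$ on the open segment between the nodes, and $|x_e^*-x_a|=R_a+R_e+O(1/m)$. At $x_e^*$ the gradients of the two summands have a common length
$$\gamma_e\asymp m^{(n-1)/2}e^{-mR_e}.$$
The Hessian $\mathsf H_e$ of $U_e$ at $x_e^*$ has an eigenvalue $\asymp m\gamma_e$ along the segment, and eigenvalues $\asymp-\gamma_e$ across it. Thus
$$|\mathsf H_e^{-1}|\le C/\gamma_e,\qquad|\partial^3U_e|\le Cm^2\gamma_e\quad\text{on }B(x_e^*,1/m).\tag{5}$$

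For each bond, introduce parameters $\tau_e\in\mathbb R$ and $z_e\in\mathbb R^n$, and set
$$q_e=-\tau_e/\gamma_e,\qquad x_e=x_e^*+z_e,\qquad|\tau_e|\le C_1,\qquad|z_e|\le m^{-3}.\tag{6}$$
For small $\eta$ and large $m$, all balls satisfy $|q_a|\le e^{mR_a}$, $R_a\le1/3$ and $d(x_a,p_a)\le\varepsilon/8$. Moreover,
$$d(x_a,x_b)\ge R_a+R_b+\varepsilon/2\tag{7}$$
for $a\ne b$, unless they are a link and one of its own nodes.

### The profile of a spike

Choose a radial function $\omega\in C_c^\infty(B_1)$ with $\omega\ge0$ and $\int\omega=1$, equal to a positive constant near $0$. Let $\mathcal N=(-\Delta)^{-1}$ be the Newtonian potential, and put
$$\mathcal J\varrho(y)=\mathcal N\varrho(0)+y\cdot\nabla\mathcal N\varrho(0)-\mathcal N\varrho(y).$$
The function $w_0=\mathcal J\omega$ is radial, with $w_0'(r)>0$ for $r>0$. Hence $\omega=F(w_0)$ for a smooth function $F\ge0$ on $\mathbb R$. We take $F$ constant near $(-\infty,0]$ and zero on $[w_0(1),\infty)$.

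Let $\mathcal X=\{w\in C^2(\bar B_2):w(0)=0,\ dw(0)=0\}$. For $w\in\mathcal X$ near $w_0$, the function $F(w)$ is supported in $\bar B_{3/2}$, and we extend it by zero.

**Lemma 4.** *The map $w\mapsto w-\mathcal JF(w)$ has invertible derivative on $\mathcal X$ at $w_0$.*

*Proof.* The derivative is the identity minus a compact operator, so it suffices to prove injectivity. Put $V=F'(w_0)$, which has compact support and vanishes near $0$. A solution of $w=\mathcal J(Vw)$ extends to $\mathbb R^n$ as an affine function plus a decaying one, and it satisfies $\Delta w=Vw$.

Expand $w$ in spherical harmonics. The components of degrees $0$ and $1$ vanish near the origin, because $w$ is harmonic there and $w(0)=0$, $dw(0)=0$. By ODE uniqueness they vanish everywhere.

The positive function $p=w_0'$ solves the radial equation of degree $1$. Write a radial component of degree $l\ge2$ as $p\,\upsilon$. Then
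$$(r^{n-1}p^2\upsilon')'=\big(l(l+n-2)-(n-1)\big)r^{n-3}p^2\upsilon.$$
Also $\upsilon=O(r^{l-1})$ at $0$ and $\upsilon=O(r^{1-l})$ at infinity. The maximum principle gives $\upsilon=0$. ∎

### Assembling the spikes

When $q_a\ne0$, put $\sigma_a=\operatorname{sign}q_a$ and $r_a=(|q_a|/A)^{1/n}$, and write $y=(x-x_a)/r_a$ in the chart of $a$. For profiles $w_a\in\mathcal X$ near $w_0$, define
$$\rho_a=\sigma_aAF(w_a(y)),\qquad(-\Delta+m^2)\varphi_a=\rho_a\ \text{ on }M,\qquad\varphi=\sum_a\varphi_a.$$
When $q_a=0$, put $\rho_a=\varphi_a=0$. For large $A$, each $\rho_a$ is supported in $O_a$.

Let $\beta_a=d\varphi(x_a)$, viewed as a constant one-form in the chart of $a$. For every $a$ with $q_a\neq0$ we require
$$\varphi(x)=\varphi(x_a)+\beta_a\cdot(x-x_a)-\sigma_aAr_a^2w_a(y),\qquad|y|\le2.\tag{8}$$
If $\beta_a=0$, this makes $\rho_a$ a smooth function of $\varphi$ on $\{|y|\le2\}$.

**Lemma 5.** *For large $A$ and small $\delta$, the system (8) has a unique solution with all $w_a$ in a fixed small neighbourhood of $w_0$. The function $\varphi\in C^1(M)$ depends continuously on $(k,\tau,z)$. With $d_a=d(\cdot,x_a)$, the following hold.*

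*(i) $w_a=w_0+o(1)$ and $\int\rho_a=q_a(1+o(1))$.*

*(ii) $\varphi_a=q_a\Gamma(|x-x_a|)+o(1)$ in $C^1$ on $\{\varepsilon/4\le d_a\le5\}$. Wherever $d_a\ge\varepsilon/4$,*
$$|\varphi_a|+|d\varphi_a|\le Cm^ne^{-m(d_a-R_a)}+o(1)e^{-d_a}.$$

*(iii) For every bond, $|z_e-\mathsf H_e^{-1}\beta_e|\le m^{-3}$.*

*Proof.* By (4), the metrics have uniformly bounded geometry. For $m\geq4$, the Green function of $-\Delta+m^2$ therefore satisfies the standard bound $C(m)d^{2-n}e^{-2d}$.

First replace $F(w_a)$ by an arbitrary $\varrho$ supported in $\bar B_{3/2}$, with $\|\varrho\|_{C^\alpha}\le1$. Then
$$\frac{\varphi_a}{\sigma_aAr_a^2}=\mathcal N\varrho+o(1),\qquad\frac{\varphi_a}{q_a}=\Big(\int\varrho\Big)\Gamma(|x-x_a|)+o(1).\tag{9}$$
The first statement holds in $C^2(\bar B_2)$ in the variable $y$. The second holds in $C^2$ on every fixed annulus about $x_a$.

To prove (9), note that $r_a=o(1)$. The Green function bound and Schauder estimates give subsequential limits of the two quotients. These limits are decaying solutions on $\mathbb R^n$ of $-\Delta\phi=\varrho$ and of $(-\Delta+m^2)\phi=(\int\varrho)\delta_0$, respectively. Such solutions are unique, so (9) follows by contradiction.

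The same bounds show that $\varphi_a$ and its first two derivatives are at most $C(m)e^{-2d_a}$ where $d_a\ge\varepsilon/4$. The number of balls within distance $d$ of a point is at most $C(1+d)^n$. So $\sum_{b\ne a}\varphi_b$ has $C^2$ norm at most $C(m)$ near $x_a$. Its first order Taylor remainder, divided by $Ar_a^2$, has norm at most $C(m)/A$ in $\mathcal X$.

Thus (8) has the form
$$w_a-\mathcal JF(w_a)=\mathcal R_a\big((F(w_b))_b\big),$$
where $\mathcal R:\ell^\infty(C^\alpha)\to\ell^\infty(\mathcal X)$ is linear and has norm $o(1)$. Lemma 4 and the contraction principle give existence, uniqueness and (i). Statement (ii) follows from (9) at bounded distances, and from the bound $C(m)e^{-2d_a}$ at large distances.

For continuity, take a convergent sequence of parameters. If $q_e\to0$, then $\varphi_e\to0$ in $C^1$, and in $C^2$ away from $x_e$. The remaining profiles subconverge by Schauder estimates, and their limits solve the limiting system. Uniqueness gives continuity.

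It remains to prove (iii). Suppose $q_e\neq0$. Since $F(w_e)\partial w_e$ is the derivative of a compactly supported function, (8) gives
$$\int\rho_e\,\partial\varphi\,dx=\beta_e\int\rho_e\,dx.$$
For fixed $A$ we have $|\rho_e|\le CA$. By $W^{2,p}$ estimates and the Green function bound, $\varphi_e-\Gamma*\rho_e\to0$ locally in $C^1$ as $\delta\to0$, uniformly in the parameters. By antisymmetry, $\int\rho_e\,\partial(\Gamma*\rho_e)\,dx=0$. Since $\rho_e$ has one sign, we obtain
$$\beta_e=\sum_{b\ne e}d\varphi_b(x_e)+o(1).$$
This also holds when $q_e=0$. By (ii) and (7),
$$\beta_e=dU_e(x_e)+O\big(m^ne^{-m(R_e+\varepsilon/4)}\big)+o(1).$$
Now (5) gives
$$|z_e-\mathsf H_e^{-1}\beta_e|\le Cm^2|z_e|^2+Cm^ne^{-m\varepsilon/4}+o(1)\le m^{-3}.\qquad∎$$

## 7. The stress tensor

Define the symmetric bilinear expression
$$B(\phi,\phi')=\tfrac12(d\phi\otimes d\phi'+d\phi'\otimes d\phi)-\tfrac12\big(\langle d\phi,d\phi'\rangle+m^2\phi\phi'\big)\hat h.$$
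For every one-form $Y$, integration by parts gives
$$2\int\langle B(\varphi_a,\varphi_b),DY\rangle=\int\rho_a\langle Y,d\varphi_b\rangle+\int\rho_b\langle Y,d\varphi_a\rangle.\tag{10}$$
Put
$$W_a=A^2r_a^2\int_{w_a}^\infty F(t)\,dt,\qquad T=B(\varphi,\varphi)+\sum_aW_a\hat h.$$
Here $W_a$ is extended by zero outside $\{|y|\le2\}$, and $W_a=0$ if $q_a=0$. By (8), $\rho_a\,d\varphi=\rho_a\beta_a+dW_a$. Hence
$$\operatorname{div}T=-\sum_a\rho_a\beta_a.\tag{11}$$

Since $|\rho_a|\le CA$ and $|dW_a|\le CA^2r_a$, we have $\|T\|_{C^\alpha}\le C(m,A)$. By Lemma 5 and its proof, $T\in C^0$ depends continuously on $(k,\tau,z)$.

The next lemma says that $T$ acts like a framework of bars with tensions $\tau_e$.

**Lemma 6.** *For every test pair, in the notation of Lemma 3,*
$$\Big|\int\langle T,\theta\rangle-\sum_e\tau_es_e(\theta)\Big|\le\mu\sum_aI_a+C(m,A)\sum_a\kappa_a,\qquad\mu=O(m^{-2})+o(1).$$

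*Proof.* We let $\mu$ denote any quantity of the stated size. For each ball put
$$T_a=B(\varphi_a,\varphi_a)+W_a\hat h+2\sum_{e\ni a}B(\varphi_a,\varphi_e).$$
The sum runs over the bonds at $a$ if $a$ is a node, and is empty if $a$ is a link.

The remainder $T-\sum T_a$ involves only pairs satisfying (7). For these pairs, $d_a+d_b-R_a-R_b\ge\varepsilon/2$ everywhere. By Lemma 5(ii), the remainder is at most $Cm^{2n+2}e^{-m\varepsilon/4}+o(1)$ outside the cores. On a core $O_a$ it is at most $C(m,A)$, and there $|\theta|\le C\kappa_a$. Its pairing with $\theta$ is therefore within the allowed error.

Choose cutoffs $\zeta_a$ with bounded gradients, equal to $1$ on $B(p_a,2)$ and supported in $B(p_a,3)$. On $B(p_a,2)$ we have $|\theta-D(\zeta_aY_a)|\le C\kappa_a$ and $|T_a|\le C(m,A)$. Outside this ball, Lemma 5(ii) gives $|T_a|\le\mu e^{-d_a}$. So, within the allowed total error, we may replace each $\int\langle T_a,\theta\rangle$ by $\int\langle T_a,D(\zeta_aY_a)\rangle$.

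The form $Y_a$ vanishes on $O_a$, which contains the supports of $\rho_a$ and $W_a$. Thus (10) gives
$$\int\langle T_a,D(\zeta_aY_a)\rangle=\sum_{e\ni a}\int\rho_e\langle Y_a,d\varphi_a\rangle.$$
Let $\nu$ point from $x_a$ to $x_e^*$. On the support of $\rho_e$ we have $d\varphi_a=-\gamma_e(\nu+O(\mu))$. Since $-q_e\gamma_e=\tau_e$ and $Y_a(x_a)=0$,
$$\begin{aligned}\int\rho_e\langle Y_a,d\varphi_a\rangle&=\tau_e\,Y_a(x_e^*)\cdot\nu+O(\mu I_a)\\&=\tau_e\int_{[x_a,x_e^*]}\theta(\nu,\nu)+O(\mu I_a+\kappa_a).\end{aligned}$$
The main terms from the two nodes of $e$ add up to $\tau_es_e(\theta)$. Each node has boundedly many bonds, so the lemma follows. ∎

## 8. Proof of Theorem A

**The target stress.** For $k\in\mathcal K$ and $h=g+k$, choose the one-form $\xi_k$ so that
$$J_k=H_k-D_h\xi_k\quad\text{satisfies}\quad\operatorname{div}_hJ_k=0.$$
In divergence form, this equation is a perturbation of the invertible operator $\operatorname{div}_gD_g$ by coefficients of size $O(\eta)$ in $C^\alpha$. So $\xi_k$ exists, depends continuously on $k$, and is bounded in $C^{1,\alpha}$. In particular $\|J_k\|_{C^\alpha}\le C$, independently of $C_1,m,A,\delta$. Put
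$$\hat J=\delta^{-2}J_k,\qquad E=\delta^2T-J_k.$$

Consider the linear functional on test pairs
$$\Psi(v,\psi)=\sum_e\tau_es_e(\theta)-\int\langle T-\hat J,\theta\rangle_{\hat h}\,dV_{\hat h}.$$
As soon as $\mu\le1$ and $\delta$ is small, Lemmas 3 and 6 give
$$|\Psi(v,\psi)|\le C_0\sum_e|s_e(\theta)|+\delta^{1/4}N\|\psi\|.$$
The constant $C_0$ depends only on the bound for $J_k$ and on the constants in Lemma 3. We fix $C_1=C_0$. We then take $m$ and $A$ so large, and $\delta$ so small, that $\mu\le1$ and all the preceding lemmas apply.

**The fixed point.** Apply the Hahn–Banach theorem on the image of the linear map $(v,\psi)\mapsto((s_e(\theta))_e,\psi)\in\ell^1\oplus C^1$. It yields $\tau'$ with $\max|\tau_e'|\le C_1$ and
$$\Big|\Psi(v,\psi)-\sum_e\tau_e's_e(\theta)\Big|\le\delta^{1/4}N\|\psi\|\qquad\text{for all test pairs}.\tag{12}$$
The set of all such $\tau'$ is nonempty and convex. Its graph over $(k,\tau,z)$ is closed, because every term of (12) is continuous for each fixed test pair.

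Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With respect to $g$, we have $\|E\|_{C^0}\le C(m,A)$ and $\|E\|_{C^\alpha}\le C(m,A)\delta^{-1/4}$. So the tensor $E'=\vartheta(\delta^{-1/8}|E|_w)E$ satisfies (2). Define
$$k'=P(E'-Q(k)),\qquad z_e'=z_e-\mathsf H_e^{-1}\beta_e.$$

By Lemmas 1 and 5, the correspondence $(k,\tau,z)\mapsto\{(k',\tau',z')\}$ maps the compact convex set given by $k\in\mathcal K$ and (6) to itself. It has closed graph and nonempty convex values. The Kakutani–Fan–Glicksberg theorem [8] states that such a correspondence has a fixed point.

At a fixed point, $\beta_e=0$ for every bond, and (12) becomes
$$\Big|\int\langle T-\hat J,DX+\psi\rangle_{\hat h}\,dV_{\hat h}\Big|\le\delta^{1/4}N\|\psi\|.\tag{13}$$

**All forces vanish.** In (13) take $\psi=0$, and $v_a=\beta_a$ at the nodes. Since $\hat J$ is divergence-free, (11), Lemma 3(i) and Lemma 5(i) give
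$$0=\sum_{\text{nodes}}\int\rho_a\langle\beta_a,X\rangle=\sum_{\text{nodes}}q_a|\beta_a|^2+o(1)\sum_{\text{nodes}}|\beta_a|^2.$$
Here we used $r_a=o(1)$ and $1\le q_a\le e^{m/4}$. For $A$ large and $\delta$ small, it follows that every $\beta_a$ vanishes. Therefore $\operatorname{div}T=0$. By (8), both $\Delta\varphi$ and $\sum W_a$ are locally smooth functions of $\varphi$.

**The Einstein equation holds.** The term $DX$ now drops out of (13). Rescaling and using $N\asymp\delta^{-n}$ gives $|E|_w\le C\delta^{1/4}$. Hence $E'=E$, and Lemma 1 yields $\mathcal E(k)=H_k+E$. That is,
$$G(h)+D_h\operatorname{div}_gk=\delta^2T+D_h\xi_k.\tag{14}$$
Both $G(h)$ and $T$ are weakly divergence-free, so they are $L^2$-orthogonal to the range of $D_h$. By (14), $G(h)-\delta^2T$ also lies in that range. Consequently
$$G(h)=\delta^2T.\tag{15}$$

**Smoothness.** Suppose $k\in C^{j,\alpha}$ with $j\ge2$. The elliptic equations for $\xi_k$ and $\varphi$ give $\xi_k\in C^{j,\alpha}$ and $\varphi\in C^{j+1,\alpha}$. The right side of (14) then lies in $C^{j-1,\alpha}$. The left side is quasilinear and elliptic, so $k\in C^{j+1,\alpha}$. By induction, $h$ and $\varphi$ are smooth.

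**Conclusion.** Put $\Phi=\delta\varphi$ and $u=\Phi/\sqrt{n-2}$. By (15), $G(h)-d\Phi\otimes d\Phi$ is a function times $h$. By (1),
$$\tilde g=e^{2u}h,\qquad f=(n-2)u$$
is a smooth gradient Ricci almost soliton.

Keep $m$ and $A$ fixed and let $\delta\to0$. Lemma 1 gives $h\to g$ in $C^{1,\alpha}$, while $u=O(\delta)$ and $|du|_g=O(1)$. So $\tilde g\to g$ and $f\to0$ in $C^{0,\beta}$ for every $\beta<1$.

Finally, $\operatorname{Ric}(h)$ stays bounded by (15), so (1) gives
$$\lambda e^{2u}=-\frac{\Delta_{\hat h}\varphi}{\delta\sqrt{n-2}}+O(1),\qquad\Delta_{\hat h}\varphi=m^2\varphi-\sum_a\rho_a.$$
The Green function bound gives $\varphi=o(1)A$. Near the centre of each node, on a ball of radius comparable to $r_a$, we have $\rho_a=AF(0)$. Thus $\Delta_{\hat h}\varphi\le-1$ on a fraction of the volume that is bounded below independently of $\delta$. Its integral vanishes, so somewhere it exceeds a positive constant independent of $\delta$. Hence $\lambda$ changes sign for small $\delta$. This proves Theorem A. ∎
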